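\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\hz}{\hat 0}
\newcommand{\ho}{\hat 1}
\newcommand{\F}{\mathbb F}

\title{The factorial functions of finite Eulerian Sheffer posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the factorial functions of finite Eulerian Sheffer posets in every rank other than five, and in rank five up to $42$ explicit candidates. The results go beyond Bidkhori's classification as follows.
\begin{itemize}
\item We solve the open cubical case. In odd rank $d+1\ge5$, the possible numbers of coatoms are exactly the sums of integers $2d-d/2^j$ with $2^j\mid d$. This answers a question of Bidkhori negatively in every such rank.
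\item The dodecahedral case of rank five, conjectured to be empty, occurs with every number of coatoms from $92$ on. When the lower $3$-intervals are pentagons, the possible numbers are exactly the sums of fives and twenty-fours.
\item In every even rank $n\ge6$ we find a factorial function that is missing from the earlier classification.
\end{itemize}
We also give an application to Eulerian triangular posets.

\medskip\noindent
\emph{Keywords:} Eulerian poset, Sheffer poset, triangular poset, divisible code, $600$-cell.
\end{abstract}

\section{Introduction}

Doubilet, Rota and Stanley~\cite{DRS} introduced binomial posets, in which the number of maximal chains of an interval is a function $B$ of its length. Reiner~\cite{R} and Ehrenborg and Readdy~\cite{ER1} allowed the intervals that start at $\hz$ to have a counting function $D$ of their own. The resulting \emph{Sheffer posets} include the face lattices of cubes as well as those of simplices. Face lattices are Eulerian, which leads to the question of which pairs $(B,D)$ of \emph{factorial functions} belong to Eulerian posets.

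Ehrenborg and Readdy~\cite{ER2} answered this for posets with an infinite chain and raised the finite problem. Bidkhori~\cite{Bi} determined the finite Eulerian binomial posets and treated most finite Eulerian Sheffer posets. Two cases were left open in \cite[Section~6]{Bi}.
\begin{enumerate}
\item Odd rank $n\ge5$ with $B(3)=6$ and $D(3)=8$. Bidkhori asked whether the factorial functions must be those of several cubical lattices glued at $\hz$ and $\ho$. The number of coatoms would then be a multiple of $2(n-1)$.
\item Rank $5$ with $B(3)=6$ and $D(3)=10$. Bidkhori conjectured that no such poset exists.
\end{enumerate}
We know of no later work on these cases. Single counterexamples can be found among classical objects: an even-dimensional hemicube for the first, and the $120$-cell for the second. The substantial problem is to find all the possible values of $D(n)$, on which the Euler--Poincar\'e relation of an odd-rank poset imposes no condition.

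\subsection{Our results}

All posets are finite. Ranks at most four are covered by \cite[Lemmas~4.3 and~4.4]{Bi}. We describe $D$ through the \emph{coatom function} $C(k)=D(k)/D(k-1)$; always $D(1)=1$ and $C(2)=2$. Write $\langle g_1,\dots,g_r\rangle$ for the set of nonempty sums of the $g_i$, with repetition allowed. For even $d$ put
\[
S_d=\bigl\langle\, 2d-d/2^j \;:\; j\ge0,\ 2^j\mid d \,\bigr\rangle .
\]
Thus $S_4=\langle4,6,7\rangle$ omits only the positive integers $1,2,3,5,9$, while $S_6=\langle6,9\rangle$ and $S_8=\langle8,12,14,15\rangle$. Let $M$ be the set of numbers of coatoms of the Eulerian Sheffer posets of rank $5$ with $B(3)=6$ and $D(3)=10$.

\begin{theorem}\label{main}
Let $n\ge5$. The factorial functions of Eulerian Sheffer posets of rank $n$ are exactly the following, where $h$ and $\alpha$ denote positive integers.

\smallskip\noindent
{\rm I.} $B(k)=k!$ for $k\le n-2$, $B(n-1)=\alpha\,(n-1)!$, and one of these holds:
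\begin{enumerate}
\item[\rm(a)] $C(k)=k-1$ for $3\le k<n$ and $C(n)=h(n-1)$. Here $\alpha=1$ for odd $n$ and $\alpha=h$ for even $n$.
\item[\rm(b)] $\alpha=1$ and $C(k)=k$ for $3\le k<n$. Here $C(n)=hn$ for odd $n$ and $C(n)=n$ for even $n$.
\item[\rm(c)] $\alpha=1$ and $C(k)=2(k-1)$ for $3\le k<n$. Here $C(n)\in S_{n-1}$ for odd $n$ and $C(n)=2(n-1)$ for even $n$.
\item[\rm(d)] $n=5$, $\alpha=1$, $C(3)=5$, $C(4)=12$ and $C(5)\in M$.
\end{enumerate}
{\rm II.} $B(k)=2^{k-1}$ for $1\le k\le n-2$, $B(n-1)=\alpha\,2^{n-2}$, and one of these holds:
\begin{enumerate}
\item[\rm(e)] $\alpha=1$, $C(3)$ is any integer $\ge2$, $C(k)=2$ for even $k\le n$, and $C(k)$ is any positive even integer for odd $k$ with $5\le k\le n$.
\item[\rm(f)] $n$ is even, $\alpha\ge2$, $C(k)=2$ for $3\le k<n$, and $C(n)=2\alpha$.
\item[\rm(g)] $n$ is even, $\alpha=2$, $C(3)=3$, $C(k)=2$ for $4\le k<n$, and $C(n)=8$.
\end{enumerate}
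\end{theorem}

\begin{theorem}\label{dodeca}
We have $\langle5,24\rangle\subseteq M\subseteq\{5,6,7,\dots\}$. In particular $M$ contains every integer $\ge92$. For the posets in case {\rm(d)} whose intervals $[\hz,z]$ of rank $3$ are all face lattices of pentagons, the set of numbers of coatoms is exactly $\langle5,24\rangle$.
\end{theorem}

There are $42$ integers $\ge5$ outside $\langle5,24\rangle$, the largest being $91$. We do not decide which of them lie in $M$. Apart from this, the list of factorial functions is explicit in all ranks.

The new parts of Theorem~\ref{main} are (c) in odd rank, (d) and (g). Case (g) is a counterexample to \cite[Theorem~4.17]{Bi}. The other cases appear in~\cite{Bi}, which builds on~\cite{ER2}. Since the list changes, we prove that it is exhaustive starting from the classification of binomial posets. The main new idea is that in case (c) the coatoms span a binary code whose weights are all divisible by the weight of the generators. Kiermaier and Kurz~\cite{KK} have classified such codes, and we construct a poset for every value that their theorem permits.

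Section~\ref{def} collects the background. Section~\ref{sheffer} proves the two theorems. In Section~\ref{tri} we extend, in even rank at least $8$, Bidkhori's theorem on triangular posets by removing its hypotheses on the lowest and highest $3$-intervals. Section~\ref{end} lists what remains open.

\section{Definitions and background}\label{def}

We follow \cite[Chapter~3]{St}. Posets are graded, with $\hz$, $\ho$ and rank function $\rho$. A poset is \emph{Eulerian} if each interval with more than one element has equally many elements of even and odd rank. It is \emph{triangular} if the number of maximal chains of $[x,y]$ is a function $B(\rho(x),\rho(y))$. It is \emph{Sheffer} if moreover $B(i,j)=B(j-i)$ depends only on $j-i$ for $i\ge1$; we then put $D(j)=B(0,j)$ and call the intervals $[\hz,y]$ \emph{Sheffer intervals}. It is \emph{binomial} if $B(i,j)$ depends only on $j-i$ for all $i\ge0$.

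A Sheffer interval of rank $m$ has $D(m)/(D(k)B(m-k))$ elements of rank $k\ge1$. In particular it has $C(m)$ coatoms and
\[
a(m)=D(m)/B(m-1)
\]
atoms. Whether a Sheffer poset is Eulerian therefore depends only on $B$ and $D$. For even $m$ the Euler--Poincar\'e relation reads
\begin{equation}\label{EP}
\frac2{D(m)}+\sum_{k=1}^{m-1}\frac{(-1)^k}{D(k)B(m-k)}=0 .
\end{equation}

We write $B_n$ for the boolean lattice of rank $n$ and $Q_n$ for the face lattice of the $(n-1)$-cube. The latter has $B(k)=k!$ and $D(k)=2^{k-1}(k-1)!$. The \emph{butterfly poset} $T_n$ has two elements in each rank $1,\dots,n-1$, with elements of different ranks always comparable. The face poset of a $q$-gon, $q\ge2$, is $P_q$.

The sum $P\boxplus P'$ of two posets of equal rank identifies their minima and identifies their maxima, and $\boxplus^hP$ is the sum of $h$ copies of $P$. The \emph{suspension} $\Sigma P$ inserts two new coatoms above all of $P\setminus\{\ho\}$. The \emph{dual suspension} $\Sigma^*P$ inserts two new atoms below all of $P\setminus\{\hz\}$. Both suspensions preserve the Eulerian property. So does $\boxplus$ in odd rank, by the following lemma.

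\begin{lemma}[{\cite[Lemma~2.6]{ER2}}]\label{oddrank}
A graded poset of odd rank is Eulerian if all its proper intervals are.
\end{lemma}

\begin{theorem}[{Bidkhori \cite[Theorems~3.11 and~3.12]{Bi}}]\label{binom}
An Eulerian binomial poset of rank $m\ge4$ is isomorphic to $\boxplus^\alpha B_m$ or $\boxplus^\alpha T_m$ for some $\alpha\ge1$, and $\alpha=1$ if $m$ is even.
\end{theorem}

Apply this to the interval above an atom of an Eulerian Sheffer poset of rank $n\ge5$. It shows that $B$ has the form I or II of Theorem~\ref{main}, with $\alpha=1$ when $n$ is odd.

A \emph{binary code} on a finite set $X$ is a subspace of $\F_2^X$. The \emph{weight} of a word is the size of its support. We need the binary case of \cite[Theorem~1]{KK}.

\begin{theorem}[Kiermaier and Kurz]\label{codes}
Let $\Delta=2^s$ with $s\ge1$. Suppose that a binary code is spanned by words of weight $\Delta$, that all its weights are divisible by $\Delta$, and that no coordinate vanishes on the whole code. Then it is a direct sum, over a partition of the coordinates, of codes of the following kinds:
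\begin{enumerate}
\item[\rm(i)] a repeated simplex code of length $2\Delta-\Delta/2^j$, where $0\le j\le s$;
\item[\rm(ii)] a repeated first order Reed--Muller code of length $2\Delta$;
\item[\rm(iii)] a repeated parity check code of length $r\Delta/2$, where $r\ge5$.
\end{enumerate}
\end{theorem}

\section{Finite Eulerian Sheffer posets}\label{sheffer}

We take the two open cases first. Sections~\ref{sec6} and~\ref{sec4} then prove parts I and II of Theorem~\ref{main}.

\subsection{Characterization of the factorial functions in odd rank when $B(3)=6$ and $D(3)=8$}

Fix an even integer $d\ge4$. Call a Sheffer poset of rank $d+1$ \emph{cube-like} if $B(k)=k!$ and $D(k)=2^{k-1}(k-1)!$ for $1\le k\le d$. Its proper intervals have the rank numbers of intervals of $Q_{d+1}$, so it is Eulerian by Lemma~\ref{oddrank}. An element of rank $k$, $1\le k\le d$, lies above $2^{k-1}$ atoms. The interval above an atom is $B_d$, by Theorem~\ref{binom}.

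\begin{theorem}\label{cube}
A cube-like poset of rank $d+1$ with $v$ coatoms exists if and only if $v\in S_d$.
\end{theorem}

The proof consists of two lemmas.

\begin{lemma}\label{nec}
The number of coatoms of a cube-like poset of rank $d+1$ lies in $S_d$.
\end{lemma}

\begin{proof}
Let $X$ be the set of atoms and put $\Delta=2^{d-1}$. For a coatom $c$ let $X_c$ be the set of atoms below $c$, so that $|X_c|=\Delta$. For a nonempty set $J$ of coatoms put $X_J=\bigcap_{c\in J}X_c$. Each atom lies in exactly $d$ of the sets $X_c$, so $X_J$ is empty if $|J|>d$.

Let $|J|\le d$, and consider the lower bounds of $J$ of rank $d+1-|J|$. Each lies above $2^{d-|J|}$ atoms, all of them in $X_J$. Each $x\in X_J$ lies below exactly one such lower bound, namely the meet of $J$ in $[x,\ho]\cong B_d$. Hence $2^{d-|J|}$ divides $|X_J|$.

Let $\mathcal C\subseteq\F_2^X$ be spanned by the characteristic vectors of the sets $X_c$. By the usual inclusion--exclusion formula, the sum of the vectors indexed by a set $I$ of coatoms has weight
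\[
\sum_{\emptyset\ne J\subseteq I}(-2)^{|J|-1}|X_J| .
\]
Every term is divisible by $\Delta$. So Theorem~\ref{codes} applies to $\mathcal C$ and partitions $X$ into blocks. The part of a codeword in one block is again a codeword, so its weight is $0$ or at least $\Delta$. Thus each $X_c$ lies in a single block.

By double counting, a block of size $\ell$ contains $X_c$ for exactly $d\ell/\Delta$ coatoms $c$. In case (i) this number is $2d-d/2^j$. It is an integer, so $2^j\mid d$ and it is a generator of $S_d$. In cases (ii) and (iii) it is $rd/2$ with $r\ge4$, which is a sum of copies of the generators $d$ and $3d/2$. Summing over the blocks proves the lemma.
\end{proof}

For the converse we start from the simplex code and compensate for the linear dependencies among its words with extra binary digits. Ehrenborg and Readdy use strings of digits in a related way in \cite[Examples~3.7 and~3.9]{ER2}. There the number of digits retained depends on the rank; here it is the nullity of a set of vectors.

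\begin{lemma}\label{suff}
If $2^j\mid d$, there is a cube-like poset of rank $d+1$ with $2d-d/2^j$ coatoms.
\end{lemma}

\begin{proof}
Put $t=j+1\le d$. Let $(u_e)_{e\in E}$ be a list in which every nonzero vector of $\F_2^t$ occurs $d/2^j$ times. Then $|E|=2d-d/2^j$. For $J\subseteq E$ let $r(J)$ be the dimension of the span of $\{u_e:e\in J\}$, and put $\nu(J)=|J|-r(J)$. The function $\nu$ is weakly increasing under inclusion.

For nonzero $p\in\F_2^t$ put $E_p=\{e\in E:u_e\cdot p=1\}$. This set has $d$ elements, and its vectors span $\F_2^t$. Hence $\nu(J)\le\nu(E_p)=d-t$ for all $J\subseteq E_p$.

Let $X=(\F_2^t\setminus\{0\})\times\F_2^{d-t}$. For $x=(p,w)\in X$ and $\emptyset\ne J\subseteq E_p$ define
\[
Z(J,x)=\{(p',w')\in X:\ J\subseteq E_{p'},\ \ w'_i=w_i\text{ for }1\le i\le\nu(J)\}.
\]
The system $u_e\cdot p'=1$ $(e\in J)$ has $2^{t-r(J)}$ solutions, all nonzero. Therefore
\begin{equation}\label{size}
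|Z(J,x)|=2^{t-r(J)}\,2^{d-t-\nu(J)}=2^{d-|J|}.
\end{equation}
In particular $Z(E_p,x)=\{x\}$. The definition and the monotonicity of $\nu$ give
\begin{equation}\label{nest}
Z(J,x')=Z(J,x)\ \text{ if }x'\in Z(J,x),\qquad
Z(J',x)\subseteq Z(J,x)\ \text{ if }J\subseteq J'\subseteq E_p .
\end{equation}

Let $P$ consist of $\hz$, $\ho$ and the distinct pairs $(J,Z(J,x))$, where $(J',Z')\le(J,Z)$ means $J\subseteq J'$ and $Z'\subseteq Z$. The atoms are the pairs $(E_p,\{x\})$ with $x=(p,w)$, and the atoms below $(J,Z)$ are those with $x\in Z$. By \eqref{nest}, the pairs above the atom $(E_p,\{x\})$ are the pairs $(J,Z(J,x))$, one for each nonempty $J\subseteq E_p$, and they are ordered by reverse inclusion of $J$. Together with $\ho$ they form a copy of $B_d$.

Thus $P$ is graded of rank $d+1$, and $B(k)=k!$. The element $(J,Z)$ has rank $k=d+1-|J|$. By \eqref{size} it lies above $2^{k-1}$ atoms, so $D(k)=2^{k-1}(k-1)!$ for $k\le d$. Finally $\nu(\{e\})=0$, so there is exactly one coatom for each $e\in E$.
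\end{proof}

\begin{proof}[Proof of Theorem~\ref{cube}]
Necessity is Lemma~\ref{nec}. A $\boxplus$-sum of cube-like posets is cube-like, and the numbers of coatoms add. So Lemma~\ref{suff} gives sufficiency.
\end{proof}

\subsection{Posets of rank $5$ with $B(3)=6$ and $D(3)=10$}

For these posets Theorem~\ref{binom} shows that the interval above an atom is $B_4$, and \eqref{EP} gives $D(4)=120$. A poset with $v$ coatoms thus has $120v$ maximal chains.

We recall the quaternionic description of the $600$-cell $\Pi$; see \cite{CS,Co}. Its vertices form the binary icosahedral group $H$, which consists of $120$ unit quaternions and has no element of order $15$. Define $\theta(x)\in[0^\circ,180^\circ]$ by $\operatorname{Re}x=\cos\theta(x)$. Two elements of $H$ are conjugate exactly when they have the same $\theta$, and vertices $x,y$ are adjacent exactly when $\theta(yx^{-1})=36^\circ$. The symmetry group $W$ of $\Pi$ is the Coxeter group $[5,3,3]$, of order $14400$. It contains $x\mapsto\bar x$. Its rotations are the maps
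\[
[l,r]\colon x\mapsto lxr^{-1}\qquad(l,r\in H),
\]
and the only coincidences among them are $[l,r]=[-l,-r]$. Call an element of $W$ \emph{short} if it sends some vertex to an adjacent vertex.

\begin{lemma}\label{group}
Let $G\le W$ have no short element. If $|G|$ divides $120$ and is divisible by $5$, then $|G|=5$.
\end{lemma}

\begin{proof}
Suppose that $l$ has a neighbor $s$ with $\theta(s)=\theta(r)$. Write $s=xrx^{-1}$ with $x\in H$. Then $[l,r]$ sends $x$ to its neighbor $ls^{-1}x$, so it is short.

If $\theta(l)=36^\circ$, the neighbors of $l$ have real parts $\cos^236^\circ+\tau\sin^236^\circ$ with $\tau=\pm1,\pm1/\sqrt5$. Their angles are $0^\circ,36^\circ,60^\circ,72^\circ$. The vertices with $\theta=90^\circ$ form an icosidodecahedron whose edges are edges of $\Pi$. Conjugation by $x\mapsto\bar x$ exchanges $[l,r]$ and $[r,l]$. So $[l,r]$ is short whenever its two angles, in either order, are
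\begin{equation}\label{angles}
(36^\circ,0^\circ),\quad(36^\circ,36^\circ),\quad(36^\circ,60^\circ),\quad(36^\circ,72^\circ)\quad\text{or}\quad(90^\circ,90^\circ).
\end{equation}

Take $g\in G$ of order $5$. It is a rotation, and we can write $g=[l,r]$ with $l^5=r^5=1$. After conjugating $G$ and replacing $g$ by a power, we have $\theta(l)=144^\circ$. Since $g=[-l,-r]$ is not short, $\theta(r)\ne144^\circ$. Thus $\theta(r)$ is $0^\circ$ or $72^\circ$. It follows that $g$ fixes no nonzero vector, since such a vector would conjugate $r$ to $l$. It also follows that $-g=[-l,r]$ is short, so $-\mathrm{id}\notin G$.

Every rotation of order $2$ other than $-\mathrm{id}$ has angles $(90^\circ,90^\circ)$. So the rotation subgroup of $G$ has odd order, which must be $5$ or $15$. A group of order $15$ is cyclic. Its generator would be $[l',r']$ with $l',r'$ of orders $5$ and $3$, in some order. A power of it has angles $144^\circ$ and $120^\circ$, and changing both signs gives a pair in \eqref{angles}. Hence the rotation subgroup is generated by $g$.

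It remains to exclude $|G|=10$. In that case $G$ contains an involution $\sigma$ of determinant $-1$, so $\sigma$ or $-\sigma$ is a reflection. If $\sigma$ commutes with $g$, then $g$ preserves the one-dimensional eigenspace of $\sigma$, and fixes it pointwise because $g$ has odd order. Otherwise $G$ is dihedral and $\sigma g$ is conjugate to $\sigma$. Then $g=\sigma(\sigma g)$ is a product of two reflections and fixes a plane. Both conclusions contradict the absence of fixed vectors.
\end{proof}

The next proof uses the action of a Coxeter group on flags, a standard tool for quotients of abstract polytopes \cite{Ha,MS}. The two quotients that it starts from are classical spherical space forms.

\begin{proof}[Proof of Theorem~\ref{dodeca}]
\emph{Construction.} Let $L\le H$ be a binary tetrahedral subgroup, of order $24$, or a subgroup of order $5$. Let it act on $\Pi$ by left multiplication. The action on vertices is free. No element is short, because quaternions with $\theta=36^\circ$ have order $10$. Consequently, if a nonempty face $\sigma$ and its image $g\sigma$, $g\in L$, lie in a common proper face, then $g=1$.

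Order the $L$-orbits of proper faces, including the empty face, by reverse inclusion of representatives, and adjoin a minimum. By the preceding observation, passing to orbits is an order isomorphism on the faces of a given tetrahedron, and also on the proper faces containing a given vertex. Hence every proper interval of the quotient is isomorphic to an interval between the same ranks in the face lattice of the $120$-cell. So the quotient is a Sheffer poset with $B(3)=6$ whose Sheffer $3$-intervals are pentagons. It is Eulerian by Lemma~\ref{oddrank}, and it has $120/|L|$ coatoms, that is, $5$ or $24$. Sums of these posets realize all of $\langle5,24\rangle$. The largest integer outside this set is $5\cdot24-5-24=91$.

\emph{Necessity for pentagons.} Suppose that all Sheffer $3$-intervals of $P$ are pentagons. For $1\le i\le4$, let $s_i$ act on the maximal chains of $P$ by replacing the element of rank $i$ with the only other possible one. These involutions satisfy
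\[
(s_1s_2)^5=(s_2s_3)^3=(s_3s_4)^3=1,\qquad (s_is_j)^2=1\quad(|i-j|\ge2).
\]
So they define an action of the Coxeter group $[5,3,3]$. The same group acts simply transitively on the flags of $\Pi$, with $s_i$ changing the face of dimension $4-i$. That action commutes with the simply transitive action of $W$.

Let $O$ be an orbit of maximal chains of $P$. Choose an equivariant surjection $\phi$ from the flags of $\Pi$ to $O$, and put $G=\{g\in W:\phi\circ g=\phi\}$. Two equivariant maps that agree on one flag are equal. So the fibers of $\phi$ are the $G$-orbits, and $|O|=14400/|G|$.

The coatom in $\phi(\Phi)$ is unchanged by $s_1,s_2,s_3$, so it depends only on the vertex of the flag $\Phi$. Adjacent vertices belong to flags $\Phi$ and $s_4\Phi$, so they receive different coatoms. Since $G$ preserves this labeling, it has no short element.

On the maximal chains of $P$, the orbits of $\langle s_2,s_3,s_4\rangle$ have size $24$ and those of $\langle s_1,s_2\rangle$ have size $10$. Hence $120$ divides $|O|$, and $|G|$ divides $120$. By Lemma~\ref{group}, the integer $|O|/120=120/|G|$ is either a multiple of $5$ or equal to $24$. The number of coatoms of $P$ is the sum of these integers over all orbits, so it lies in $\langle5,24\rangle$.

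\emph{The lower bound.} Now drop the assumption on $3$-intervals. Each atom lies below four coatoms. If $P$ had no further coatom, every atom would lie below every coatom. Take $z$ of rank $3$ and a coatom $c\not\ge z$. Each atom $x\le z$ then lies below exactly one common lower bound of $z$ and $c$ of rank $2$, namely their meet in $[x,\ho]$. This splits the five atoms below $z$ into pairs, which is impossible.
\end{proof}

\subsection{Characterization of the factorial functions in rank $n\ge5$ when $B(3)=6$}\label{sec6}

Let $P$ be an Eulerian Sheffer poset of rank $n\ge5$ with $B$ of the form I, and put $q=C(3)=a(3)\ge2$. Equation \eqref{EP} with $m=4$ gives $C(4)=12/(6-q)$, so $q\le5$.

If $q=5$ then $n=5$, as in \cite[Lemma~4.5]{Bi}. Indeed, for a Sheffer $6$-interval with $B(5)=120\alpha'$, equation \eqref{EP} becomes
\[
2-C(6)+C(5)C(6)(1-1/\alpha')=0 .
\]
Counting the coatoms above one atom gives $C(k)\ge k-1$. So the left side is negative for $\alpha'=1$ and positive for $\alpha'\ge2$. Thus $q=5$ is case (d).

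For $q=2,3,4$ we compare $P$ with $\Sigma^*B_{n-1}$, $B_n$, $Q_n$ respectively, following the method of~\cite{ER2}. Let $C_0$ and $D_0$ be the functions of this model. Then $C(k)=C_0(k)$ for $k\le4$.

\begin{lemma}\label{oddstep}
Let $n$ be odd and $C(k)=C_0(k)$ for $k<n$. Then $C(n)$ is a multiple of $C_0(n)$ if $q=2$ or $3$, and $C(n)\in S_{n-1}$ if $q=4$.
\end{lemma}

\begin{proof}
If $q=2$, elements of rank $2$ and $3$ lie above exactly two atoms. Two elements covering the same atom have a common upper bound of rank $3$, so they cover the same two atoms. The atoms therefore fall into pairs. If there are $h$ pairs, then $D(n)=2h(n-1)!=hD_0(n)$. If $q=3$, then $P$ is binomial and Theorem~\ref{binom} applies. If $q=4$, use Theorem~\ref{cube}.
\end{proof}

\begin{lemma}\label{evenstep}
Let $n\ge6$ be even and $C(k)=C_0(k)$ for $k\le n-2$. Then $C(n-1)=C_0(n-1)$ and $C(n)=\alpha C_0(n)$. Moreover $\alpha=1$ unless $q=2$.
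\end{lemma}

\begin{proof}
Put $\beta=C(n-1)/C_0(n-1)$ and $\gamma=C(n)$. Subtract \eqref{EP} for the model from \eqref{EP} for $P$, with $m=n$. The terms with $2\le k\le n-2$ cancel, leaving
\begin{equation}\label{compare}
\frac1\beta\Bigl(1-\frac2\gamma\Bigr)=1-\frac2{C_0(n)}+\Bigl(1-\frac1\alpha\Bigr)\frac{D_0(n-1)}{(n-1)!}.
\end{equation}
Lemma~\ref{oddstep} applies to the interval below a coatom, so $\beta$ is a positive integer when $q\le3$.

If $q=2$, the right side of \eqref{compare} is $1-2/(\alpha(n-1))>1/2$. Hence $\beta=1$ and $\gamma=\alpha(n-1)$.

If $q=3$, the right side is $2-2/n-1/\alpha$. It must be less than $1$, so $\alpha=1$. It then exceeds $1/2$, so $\beta=1$ and $\gamma=n$.

If $q=4$, put $d=n-2$ and $v=C(n-1)\in S_d$. Then $\beta=v/(2d)\ge1/2$, so the left side is less than $2$. For $\alpha\ge2$ the right side is at least $(d+2^{d-1})/(d+1)>2$. Hence $\alpha=1$, and \eqref{compare} becomes
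\begin{equation}\label{gv}
\gamma\,(2d+2-v)=4d+4 .
\end{equation}
The generators of $S_d$ are less than $2d$, and the two smallest are $d$ and $3d/2$. So an element of $S_d$ greater than $2d$ is at least $5d/2\ge2d+2$. By \eqref{gv}, it follows that $v\le2d$.

Suppose that $v<2d$, and fix a coatom $c$. It lies above $v2^{d-1}/d<2^d$ atoms, while each element that it covers lies above $2^{d-1}$ atoms. Thus any two elements covered by $c$ lie above a common atom $x$. As $[x,\ho]$ is boolean, no other coatom covers them both. Each of the $v$ elements covered by $c$ is covered by a second coatom, so $\gamma\ge v+1$. However, $(v+1)(2d+2-v)$ is concave on $d\le v\le2d-1$, and its end values $(d+1)(d+2)$ and $6d$ both exceed $4d+4$. This contradicts \eqref{gv}. So $v=2d$ and $\gamma=2d+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part I]
It remains to treat $q\le4$. Apply Lemma~\ref{evenstep} in turn to the Sheffer intervals of even ranks $m=6,8,\dots$ less than $n$. Each has $B(m-1)=(m-1)!$, so $C$ and $C_0$ agree up to the largest even integer less than $n$. Lemma~\ref{oddstep} or~\ref{evenstep}, applied to $P$, now gives (a), (b) or (c).

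Conversely, (a) is realized by $\boxplus^h(\Sigma^*B_{n-1})$ in odd rank and by $\Sigma^*(\boxplus^hB_{n-1})$ in even rank. Case (b) is realized by $\boxplus^hB_n$ and $B_n$, and case (c) by Theorem~\ref{cube} and $Q_n$.
\end{proof}

\subsection{Characterization of the factorial functions in rank $n\ge5$ when $B(3)=4$}\label{sec4}

We begin with the new family.

\begin{example}\label{new}
Let $n\ge6$ be even. Take one copy of $\Sigma^{n-3}P_3$ for each vertex of the complete graph $K_4$, and label its three atoms by the three edges at that vertex. Identify the four minima, identify the four maxima, and identify atoms with equal labels.

In the resulting poset the interval above an atom is $\boxplus^2T_{n-1}$, which is Eulerian because $n-1$ is odd. Every other proper interval is an interval of a single copy. There are $6$ atoms, $12$ elements of rank $2$, and $8$ elements of each rank $3,\dots,n-1$. The alternating sum of the rank numbers is $1-6+12-8+1=0$. So this is an Eulerian Sheffer poset, with the factorial functions (g).
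\end{example}

According to \cite[Theorem~4.17]{Bi}, a poset with this function $B$ would be $\Sigma^*(\boxplus^2T_{n-1})$, which has only two atoms. The proof given there reaches an equation equivalent to \eqref{butter} below, but overlooks one of its solutions.

\begin{proof}[Proof of Theorem~\ref{main}, part II]
We have $D(k)=2^{k-2}a(k)$ for $2\le k<n$, with $a(2)=2$ and $a(3)=C(3)\ge2$. Let $m$ be even with $4\le m\le n$. Put $\alpha_m=1$ if $m<n$, and $\alpha_n=\alpha$. Multiplying \eqref{EP} by $2^{m-3}$ gives
\[
\frac2{C(m)a(m-1)}-\frac1{2\alpha_m}+\sum_{k=2}^{m-1}\frac{(-1)^k}{a(k)}=0 .
\]
Assume inductively that $a(k)=a(k-1)$ for even $k$ with $4\le k<m$. Then the sum equals $1/2-1/a(m-1)$, and
\begin{equation}\label{butter}
1-\frac2{C(m)}=\frac{a(m-1)}2\Bigl(1-\frac1{\alpha_m}\Bigr).
\end{equation}
When $\alpha_m=1$ this gives $C(m)=2$ and $a(m)=a(m-1)$, so the induction continues.

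Next consider a Sheffer interval of odd rank $m\ge5$. Let $c$ be one of its coatoms, let $c$ cover $z$, and let $c'$ be the other coatom covering $z$. Since $a(m-1)=a(m-2)$, the elements $c$, $z$ and $c'$ lie above the same atoms. Each atom lies below just two coatoms of the interval, because the interval above it is $T_{m-1}$. Hence the coatoms fall into pairs, and $C(m)$ is even.

If $\alpha=1$, we have obtained (e). If $\alpha\ge2$, then $n$ is even and \eqref{butter} gives $a(n-1)(1-1/\alpha)<2$. There are two solutions: either $a(n-1)=2$ and $C(n)=2\alpha$, or $a(n-1)=3$, $\alpha=2$ and $C(n)=8$. Now $a(n-1)$ is the product of $C(3)\ge2$ and the positive integers $C(k)/2$ for $4\le k<n$. So these solutions are (f) and (g).

To realize (e), start from $P_{C(3)}$ and raise the rank one step at a time. Apply $\Sigma$ to reach an even rank. Apply $\Sigma$ and then $\boxplus^{C(k)/2}$ to reach an odd rank $k$. Each step preserves the Eulerian property, and the intervals above atoms remain butterflies. Case (f) is realized by $\Sigma^*(\boxplus^\alpha T_{n-1})$, and case (g) by Example~\ref{new}.
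\end{proof}

\section{Finite Eulerian triangular posets}\label{tri}

By \cite[Theorem~5.1]{Bi}, an Eulerian triangular poset of even rank $n\ge4$ with $B(k,k+3)=6$ for all $0\le k\le n-3$ is $B_n$. Knowing $S_d$ allows us to leave out the conditions at $k=0$ and $k=n-3$.

\begin{theorem}\label{triangular}
Let $P$ be an Eulerian triangular poset of even rank $n\ge8$ with $B(k,k+3)=6$ for $1\le k\le n-4$. Then $P$ or its dual is an Eulerian Sheffer poset or the suspension of one. In particular, its factorial function is given by Theorem~\ref{main}.
\end{theorem}

\begin{proof}
Put $d=n-2$. By the theorem just quoted, every interval from an atom to a coatom is $B_d$. So the intervals below coatoms, and the duals of the intervals above atoms, are Eulerian Sheffer posets of odd rank $d+1\ge7$ with $B(k)=k!$. Let $q$ and $q'$ be their respective values of $C(3)$. By Theorem~\ref{main}, both lie in $\{2,3,4\}$. If $q'=3$, then $B(i,n)=(n-i)!$ for $i\ge2$, and $P$ is Sheffer. The case $q=3$ is dual. So assume that $q,q'\in\{2,4\}$.

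Put $N=B(0,n)$, $F=B(0,n-1)$ and $G=B(1,n)$. For $1\le i\le d-1$ we have $B(0,i+1)=w_i\,i!$, where $w_i=2$ if $q=2$ and $w_i=2^i$ if $q=4$. Define $w'_i$ in the same way from $q'$. The Euler--Poincar\'e relation for $P$ is
\begin{equation}\label{triEP}
\frac2N=\frac1F+\frac1G-\frac{\kappa}{d!},\qquad
\kappa=\sum_{i=1}^{d-1}\binom di\frac{(-1)^{i+1}}{w_iw'_{d-i}} .
\end{equation}
By the binomial theorem, $\kappa=2^{1-d}$ if $q=q'=4$, and $\kappa=1/2$ otherwise.

Suppose that $\kappa=1/2$. By Theorem~\ref{main}, each of $F/d!$ and $G/d!$ is an even integer or is at least $2^{d-1}$. Since \eqref{triEP} is positive, one of them equals $2$. By duality we may take $G=2\,d!$, and then $N=2F$. So $P$ has exactly two coatoms. Both cover every element of rank $n-2$, and $P$ is the suspension of the interval below either of them.

Suppose finally that $q=q'=4$. Then $F=f\,2^{d-1}(d-1)!$ and $G=g\,2^{d-1}(d-1)!$ with $f,g\in S_d$. By \eqref{triEP}, the integer
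\[
\delta=d(f+g)-fg=d^2-(f-d)(g-d)
\]
is positive, and $P$ has $N/F=2gd/\delta$ coatoms. Of these, $G/d!=g2^{d-1}/d$ lie above a given atom. Hence $1\le\delta\le d^2/2^{d-2}$, which is impossible for $d\ge10$. For $d=6$ it gives $\delta\le2$, whereas $9\mid\delta$ because $f$ and $g$ are multiples of $3$. For $d=8$ it gives $(f-8)(g-8)=63$. The least odd element of $S_8$ is $15$, so $\{f,g\}=\{15,17\}$. But $17\notin S_8$.
\end{proof}

\section{Conclusions and remarks}\label{end}

The classification of the factorial functions of finite Eulerian Sheffer posets is now reduced to finitely many candidates, all of rank five. The following questions remain.
\begin{itemize}
\item Which of the $42$ integers $v\ge5$ outside $\langle5,24\rangle$ belong to $M$? By Theorem~\ref{dodeca}, a poset realizing one of them must have a Sheffer interval isomorphic to $P_2\boxplus P_3$.
\item What are the isomorphism types of cube-like posets? Theorem~\ref{cube} determines only their factorial functions, and the examples in~\cite{ER2} show that these do not determine the poset.
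\item What is the analogue of Theorem~\ref{triangular} in odd rank? There the case $q=q'=4$ does occur, in the face posets of cubical grids on tori.
\end{itemize}

\end{document}
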